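\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand*{\F}{\mathcal{F}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\midbin}{\binom{n}{\lfloor n/2\rfloor}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Mon}{Mon}

\title{Set families with a forbidden tree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bukh proved that if $P$ is a poset of height $h$ whose Hasse diagram is a tree,
then the largest $P$-free family of subsets of $\{1,\dotsc,n\}$ has
$(h-1)\midbin(1+O(1/n))$ members. We give a short proof, in which sets of small
degree are deleted from $h$ copies of the family and $P$ is then embedded greedily.
\end{abstract}

\section*{Introduction}
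A poset $Q$ \emph{contains} a poset $P$ if some injection $\pi\colon P\to Q$
satisfies $\pi(u)<\pi(v)$ whenever $u<v$. Otherwise $Q$ is \emph{$P$-free}.
The \emph{height} $h(P)$ is the largest number of elements in a chain of $P$.
The \emph{Hasse diagram} $H(P)$ is the graph on $P$ that joins two comparable
elements when nothing lies strictly between them. We order the subsets of
$[n]=\{1,\dotsc,n\}$ by inclusion, and write $\ex(P,n)$ for the maximum size of a
$P$-free family $\F\subseteq 2^{[n]}$.

The obvious $P$-free families are unions of levels. To count the available levels
independently of $n$, Bukh \cite{Bukh} used the poset $\Mon(\Z)$ of functions
$f\colon\Z\to\{0,1\}$ that equal $0$ far enough to the left and $1$ far enough to
the right, ordered pointwise. Two functions $f,g$ lie in the same \emph{level} if
$\sum_m (f(m)-g(m))=0$, and $l(P)$ denotes the largest number of levels with a
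$P$-free union.

Sperner \cite{Sperner} and Erd\H{o}s \cite{Erdos} determined $\ex(P,n)$ for chains.
Its asymptotics were found for forks in \cite{KT,Thanh,DK}, and for trees of height
two by Griggs and Lu \cite{GL}. In each case a union of middle levels is
asymptotically optimal. This is not true of all posets, as Ellis, Ivan and Leader
\cite{EIL} showed, and by a construction of Tompkins \cite{Tompkins} it fails even
for the four-element diamond. It is, however, true of all trees.

\begin{theorem}[Bukh \cite{Bukh}]\label{main}
Let $P$ be a finite poset whose Hasse diagram is a tree. Then
\[
\ex(P,n)=(h(P)-1)\midbin\bigl(1+O(1/n)\bigr),
\]
and $l(P)=h(P)-1$.
\end{theorem}

Bukh's proof enlarges $P$ to a tree in which all maximal chains have the same
length, and takes that tree apart one interval at a time. The intervals are embedded
by means of marked chains, that is, maximal chains of $2^{[n]}$ with $h(P)$
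distinguished members, and the collection of marked chains is cleaned afresh for
each interval. Balogh, Garcia and Wigal \cite{BGW} generalized this argument and
corrected a minor point in its induction. Boehnlein and Jiang \cite{BJ} extended it,
with a weaker error term, to induced copies of $P$. Jiang, Longbrake, Spiro and
Yepremyan \cite{JLSY} proved a supersaturation version. They embed $P$ one element at
a time according to a rank function, as we shall, but into a nested sequence of
collections of marked chains. For trees with a least or a greatest element, Gerbner,
Nagy, Patk\'os and Vizer \cite{GNPV} embed greedily into $h(P)$ nested subfamilies of
$\F$, whose degrees need to be large in one direction only.

In this note we prove Theorem~\ref{main} by finding $h(P)$ subfamilies whose degrees
are large in both directions at once. No marked chains and no structural lemmas about
$P$ are needed, and the cleaning is done only once. For fixed height, the resulting
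constant in the $O(1/n)$ term is linear in $\abs{P}$, whereas the one in \cite{Bukh}
is exponential.

\section*{Proof idea}
To find a $d$-vertex tree in a graph, one deletes vertices of degree less than $d$
for as long as there are any. If something survives, the tree embeds greedily. If
nothing does, then each vertex left with a short list of remaining neighbors, and
every edge appears on the list of the endpoint that left first. So the graph is
sparse. Bukh's sketch of the case $h(P)=2$ rests on this fact, and he turns to marked
chains for want of a notion of minimum degree suited to greater heights.

The difficulty is that a set may be useless in one position of a chain and
indispensable in another. If $\F$ consists of three levels, then the sets in the top
level have no proper supersets, but we cannot afford to discard them. We therefore
keep a separate copy of $\F$ for each of the $h=h(P)$ positions, and delete a set from
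one copy at a time, as in the arc consistency algorithms of constraint satisfaction
\cite{Mackworth}. The point of the proof is that the argument about leaving first
still applies: if all the copies become empty, then in every chain of $h$ sets, the
first set to lose its own position has another set of the chain on its list.

We finish with the random chain from Lubell's proof of Sperner's theorem
\cite{Lubell}. As in Bukh's treatment of what he calls witnesses, a random maximal
chain through a given set meets a short list with probability only $O(1/n)$.

\section*{Proof of Theorem~\ref{main}}
Let $h$ and $d$ be positive integers, and let $Q_1,\dotsc,Q_h$ be subsets of a poset
$Q$, not necessarily disjoint. For $x\in Q_i$ and $j\neq i$ put
\[
N_{i,j}(x)=\begin{cases}
\{y\in Q_j : y>x\}&\text{if }j>i,\\
\{y\in Q_j : y<x\}&\text{if }j<i.
\end{cases}
\]
Call $Q_1,\dotsc,Q_h$ an \emph{$(h,d)$-core} if these subsets are not all empty, and
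$\abs{N_{i,j}(x)}\geq d$ whenever $x\in Q_i$ and $j\neq i$. In that case none of them
is empty. Cores are our substitute for graphs of large minimum degree.

\begin{lemma}\label{embed}
If $H(P)$ is a tree, then every poset with an $(h(P),\abs{P})$-core contains $P$.
\end{lemma}
\begin{proof}
Let $r(v)$ be the largest size of a chain of $P$ with top element $v$. Then
$1\leq r(v)\leq h(P)$, and $u<v$ implies $r(u)<r(v)$. List the elements of $P$ so that
each one after the first has exactly one earlier neighbor in $H(P)$. We choose
$\pi(v)\in Q_{r(v)}$ in this order, the first choice being arbitrary. If $u$ is the
earlier neighbor of $v$, let $\pi(v)$ be an unused element of $N_{r(u),r(v)}(\pi(u))$.
There is one, as fewer than $\abs{P}$ elements have been used. The injection $\pi$
preserves the order along each edge of $H(P)$, and so by transitivity on all of $P$.
\end{proof}

The second lemma says that large families have cores.

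\begin{lemma}\label{prune}
Let $n>4hd$, and suppose that every member of $\F\subseteq 2^{[n]}$ has size in
$[n/4,3n/4]$. If $\F$ has no $(h,d)$-core, then
\[
\abs{\F}\leq\frac{h-1}{1-4hd/n}\midbin.
\]
\end{lemma}
\begin{proof}
Start with $Q_1=\dotsb=Q_h=\F$. As long as there are $i\neq j$ and $F\in Q_i$ with
$\abs{N_{i,j}(F)}<d$, choose one such triple, declare the current members of
$N_{i,j}(F)$ to be \emph{witnesses} of $F$, and delete $F$ from $Q_i$ only. As there
is no core, every $Q_i$ ends up empty. Each $F\in\F$ is deleted $h$ times, and so has
at most $hd$ witnesses.

Given a maximal chain $M$ of $2^{[n]}$, call $F\in\F$ \emph{good} if $M$ contains $F$
but no witness of $F$. At most $h-1$ sets are good. Indeed, suppose that
$F_1\subsetneq\dotsb\subsetneq F_h$ are good, and choose $i$ for which the deletion of
$F_i$ from $Q_i$ came earliest. At that moment, for every $j\neq i$, the set $F_j$ was
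still in $Q_j$ and hence in $N_{i,j}(F_i)$. So some $F_j$ is a witness of $F_i$, a
contradiction.

Now choose $M$ uniformly at random. It contains a given $F\in\F$ with probability
$1/\binom{n}{\abs{F}}$. Conditionally on this, it contains a given witness
$G\subsetneq F$ with probability $1/\binom{\abs{F}}{\abs{G}}\leq 1/\abs{F}\leq 4/n$,
because $0<\abs{G}<\abs{F}$. By taking complements, the bound $4/n$ also holds for a
witness $G\supsetneq F$. Hence
\[
h-1\geq\sum_{F\in\F}\Pr[F\text{ is good}]
\geq\sum_{F\in\F}\frac{1-4hd/n}{\binom{n}{\abs{F}}}
\geq\frac{(1-4hd/n)\abs{\F}}{\midbin}.\qedhere
\]
\end{proof}

It remains to dispose of very small and very large sets. For this we use the
Chernoff--Hoeffding bound \cite{Hoeffding}: for $t>0$, at most $2^{n+1}e^{-2t^2/n}$
subsets of $[n]$ have size differing from $n/2$ by more than $t$.

\begin{proof}[Proof of Theorem~\ref{main}]
Write $h=h(P)$. If $h=1$, then $P$ is a point and $\ex(P,n)=l(P)=0$, so let $h\geq 2$.
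By Lemma~\ref{embed}, a $P$-free family has no $(h,\abs{P})$-core. Applying
Lemma~\ref{prune} to its members of size in $[n/4,3n/4]$, we get, for $n>4h\abs{P}$,
\begin{equation}\label{explicit}
\ex(P,n)\leq\frac{h-1}{1-4h\abs{P}/n}\midbin+2^{n+1}e^{-n/8}.
\end{equation}
Since $2^n\leq(n+1)\midbin$, this gives the upper bound. For the lower bound take the
$h-1$ middle levels of $2^{[n]}$. Each has $\midbin(1-O(1/n))$ members, and their
union has no chain of $h$ sets.

Likewise, a union of $h-1$ levels of $\Mon(\Z)$ has no chain of $h$ elements, and is
$P$-free. On the other hand, every $f\in\Mon(\Z)$ has infinitely many zeros and
infinitely many ones. Changing any $s$ zeros to ones gives a larger function $s$
levels higher, and changing any $s$ ones to zeros gives a smaller function $s$ levels
lower. So any $h$ distinct levels, taken in increasing order, form an
$(h,\abs{P})$-core, and their union contains $P$ by Lemma~\ref{embed}. Thus
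$l(P)=h-1$.
\end{proof}

\section*{Concluding remarks}
Inequality \eqref{explicit} does not require $P$ to be fixed. It shows that
$\ex(P,n)\sim(h-1)\midbin$ for all trees of a fixed height $h\geq 2$ with $o(n)$
elements. The usual construction for forks (see \cite{DK}) shows that $o(n)$ cannot be
replaced by $cn$ with $c>0$. Take the $h-1$ middle levels, and add those sets of the
next level up whose element sums lie in the $k$ most popular residue classes modulo
$n$. This adds at least a $k/n$ fraction of that level, and creates no chain of $h-1$
sets with $k+1$ further sets above it.

A change in the deletion rule also gives a short proof of the induced version of
Theorem~\ref{main}. An embedding $\pi$ is \emph{induced} if $\pi(u)\subseteq\pi(v)$
holds exactly when $u\leq v$. The estimate at the end of the proof below is
essentially that of \cite[Section~3]{BJ}, and measuring a neighborhood by the
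probability that a random chain meets it is an idea found in \cite{JLSY}.

\begin{theorem}[Boehnlein and Jiang \cite{BJ}]
Let $P$ be a finite poset of height $h$ whose Hasse diagram is a tree. If $P$ has no
induced embedding into $\F\subseteq 2^{[n]}$, then
$\abs{\F}\leq\bigl(h-1+O(\sqrt{(\ln n)/n})\bigr)\midbin$.
\end{theorem}
\begin{proof}
Let $n$ be large, $\Delta=2\sqrt{n\ln n}$ and $\delta=8\abs{P}\Delta/n$. After
discarding at most $2^{n+1}/n^2$ sets, which the error term absorbs, we may assume
that all sizes in $\F$ are within $\Delta/2\leq n/4$ of $n/2$. Run the process of
Lemma~\ref{prune} with the condition $\abs{N_{i,j}(F)}<d$ replaced by
\[
\Pr[M\text{ meets }N_{i,j}(F)\mid F\in M]<\delta.
\]
If every $Q_i$ ends up empty, then counting good sets as before gives
$(1-h\delta)\abs{\F}\leq(h-1)\midbin$, as required.

Otherwise no $Q_i$ ends up empty, and we reach a contradiction by keeping the
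embedding of Lemma~\ref{embed} induced at every step. Let $v$ be the next element, $u$
its earlier neighbor, and $F=\pi(u)$. By symmetry assume $u<v$. The path in $H(P)$ from
$v$ to any earlier element $w$ begins by descending to $u$. So either $w\leq u$, in
which case every proper superset of $F$ properly contains $\pi(w)$, or $w$ is
incomparable with $v$. In the latter case $A=\pi(w)$ has an element $a\notin F$, and
we need $\pi(v)$ to be incomparable with $A$.

Given $F\in M$, the chain $M$ adds the elements of $[n]\setminus F$ to $F$ in a
uniformly random order. If some $G\supsetneq F$ in $M\cap\F$ satisfies $G\supseteq A$,
then $a$ is among the first $\Delta$ elements added. If some such $G$ satisfies
$G\subseteq A$, then $\abs{A\setminus F}\leq\Delta$ and the first element added lies in
$A\setminus F$. Each of these two events has probability at most $4\Delta/n$, and the
sum over all $w$ is less than $\delta$. So some maximal chain through $F$ avoids all
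these events and meets $N_{r(u),r(v)}(F)$. Any set in that intersection serves as
$\pi(v)$.
\end{proof}

\end{document}
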